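# Playing Mastermind With One Memory Cell and Any Number of Colors

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Mastermind with $n$ positions and $k$ colors when the codebreaker remembers only one guess and its answer. For constant $k$, Doerr and Winzen (Theory of Computing Systems 55 (2014), 658–684) gave a randomized strategy using $O(n/\log n)$ guesses. We show that, for all $n$ and $k$, a deterministic strategy attains the optimal order of the game with unlimited memory. This order is $k+n\log k/\log n$ with black pegs only, and $k/n+n\log k/\log n$ with black and white pegs. In the black-peg game, the memory restriction does not even change the leading constant when $k=o(n)$ or $k=\omega(n)$.

## 1 Introduction

In *Mastermind*, one player hides a string of colors and the other tries to guess it. Following [DW14], we call the codemaker *Carole* and the codebreaker *Paul*.

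Let $n,k\ge2$, write $[n]=\{1,\dots,n\}$, and let $\mathcal C=\{0,\dots,k-1\}$ be the set of colors. Carole picks a secret $z\in\mathcal C^n$. She answers a guess $x\in\mathcal C^n$ with $\mathrm{eq}(z,x)=|\{i\mid z_i=x_i\}|$ black pegs. In the *black-white game* she adds white pegs, so that the total number of pegs is $\sum_c\min\{n_c(z),n_c(x)\}$, where $n_c$ counts the occurrences of color $c$. Paul wins by guessing $z$.

Let $B(n,k)$ and $W(n,k)$ be the optimal worst-case numbers of guesses in the black-peg and the black-white game. If Carole may change her secret consistently during the game (the *devil's strategy*), she can force these numbers even when Paul randomizes. Logarithms are binary, and we abbreviate
$$\Lambda:=\frac{n\log k}{\log n}.$$

**Previous Results.** Erdős and Rényi [ER63] showed that two colors need $\Theta(n/\log n)$ guesses. Chvátal [Chv83] proved the bound $\Theta(\Lambda)$ for $k\le n^{1-\varepsilon}$. For constant $k$, the optimal number of *non-adaptive* guesses is $(2+o(1))\Lambda$. The construction is due to Lindström [Lin65] and Cantor and Mills [CM66] for $k=2$, and to Jiang and Polyanskii [JP19] in general.

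For $k=n$, non-adaptive strategies need $\Omega(n\log n)$ guesses, while $O(n\log\log n)$ adaptive ones suffice [DDST16]. Martinsson and Su [MS24] improved this to $O(n)$ with a randomized strategy. Martinsson [Mar22] then proved $B=\Theta(k+\Lambda)$ and $W=\Theta(k/n+\Lambda)$ for all $n$ and $k$. None of these strategies restricts Paul's memory.

With a *memory of size one*, Paul stores one guess and its answer and nothing else, not even a counter. Droste, Jansen, and Wegener [DJW06] conjectured that two colors then require $\Omega(n\log n)$ guesses. Doerr and Winzen refuted this with a linear bound [DW12], and then showed that an expected number of $O(n/\log n)$ guesses suffices for every constant $k$ [DW14]. They remark that their methods apply to more colors, but their theorem covers only constant $k$. To our knowledge it has not been improved.

**Our results.** We consider deterministic size-one memory strategies that always keep the newest guess. Each guess is thus a fixed function of the previous guess and its answer. Let $B_1(n,k)$ and $W_1(n,k)$ be the optimal worst-case numbers of guesses of such strategies.

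**Theorem 1.** *For all $n,k\ge 2$, we have $B_1(n,k)=\Theta(k+\Lambda)$ and $W_1(n,k)=\Theta(k/n+\Lambda)$, with absolute implied constants.*

So one memory cell loses at most a constant factor, for any number of colors. In the following ranges it loses only a factor $1+o(1)$.

**Theorem 2.** *Let $n\to\infty$ and $k=k(n)\ge2$.*

- *(a) If $k=o(n)$, then $B$, $B_1$, $W$, and $W_1$ all equal $(2+o(1))\Lambda$.*
- *(b) If $k=\omega(n)$, then $B$ and $B_1$ equal $(1+o(1))k$.*
- *(c) If $k=\omega(n^2)$, then $W$ and $W_1$ equal $(1+o(1))k/n$.*

Both theorems rest on the following upper bounds.

**Theorem 3.** *For every $\varepsilon>0$ there is a $C$ such that, for all $n\ge C$ and $k\ge2$,*

- *(i) $B_1(n,k)\le(2+\varepsilon)\Lambda+Ck$,*
- *(ii) $B_1(n,k)\le(1+\varepsilon)k+C\Lambda$,*
- *(iii) $W_1(n,k)\le(1+\varepsilon)k/n+C\Lambda$.*

We do not determine whether the memory restriction changes the leading constant in the remaining ranges. These are $k=\Theta(n)$ for black pegs, and $k$ between order $n$ and order $n^2$ for black and white pegs. We also make no claim about the time needed to compute a guess.

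From [DW14] we take the ideas of solving the code block by block and of copying solved entries into unsolved positions. The main new idea is to avoid an explicit encoding of Paul's state. We give each state many interchangeable guesses, and Hall's theorem then assigns different guesses to different states. With many colors, Paul obtains enough interchangeable guesses by deliberately forgetting part of each entry he has found.

Section 2 contains the lower bounds and the consequence for black-box complexity. Section 3 provides subroutines that use unlimited memory. We prove the auxiliary statements of these two sections for completeness and claim no priority for them. Our contribution is the size-one memory strategy of Section 4.

## 2 Mastermind and Black-Box Complexities

**Lower Bounds.** We view a string as a 0/1 vector with one coordinate for each pair of a position and a color. Then $\mathrm{eq}(z,x)=\langle z,x\rangle$ and $\|x\|^2=n$. The next lemma is an adaptive analogue of the non-adaptive lower bound of [ER63]. We prove it because [Mar22] lists the adaptive constant as open.

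**Lemma 4.** *A deterministic black-peg strategy wins within $T$ guesses against at most $\big(2e(2+n/\sqrt T)\big)^T$ secrets.*

*Proof.* Let the strategy make exactly $T$ guesses $x^1,\dots,x^T$, repeating the secret after a win. Let $u^t$ be the component of $x^t$ orthogonal to all earlier guesses. The $u^t$ are pairwise orthogonal and $\|u^t\|^2\le n$. Bessel's inequality therefore gives $\sum_t\langle z,u^t\rangle^2\le n^2$.

The number $p_t=\langle z,x^t-u^t\rangle$ is determined by the earlier answers. Hence the integers $d_t=\langle z,x^t\rangle-\lfloor p_t\rfloor$ determine all answers, and they determine $z$ if Paul has won. By the Cauchy–Schwarz inequality, $\sum_t|d_t|\le R:=n\sqrt T+T$. There are at most $2^T\binom{\lfloor R\rfloor+T}{T}\le(2e(1+R/T))^T$ such integer sequences. □

**Proposition 5.** *We have $B\ge k$, $W\ge k/n$, and $B\ge W=\Omega(\Lambda)$. If $k=o(n)$, then $W\ge(2-o(1))\Lambda$.*

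*Proof.* In the black-peg game, Carole can answer $0$ as long as every position has an untried color. In the black-white game, she can give no pegs as long as some color has never been used. The third bound holds because a guess has at most $(n+1)^2$ possible answers.

Now let $k=o(n)$. Some vector of color counts $(n_c(z))_c$ is shared by at least $k^n/\binom{n+k}{k}=k^n2^{-o(n)}$ secrets. For these secrets, the white pegs are determined by the guess and the black pegs. Apply Lemma 4 with $T=W$. Since $T=\Omega(n/\log n)$, we obtain $n\log k-o(n)\le(\frac12+o(1))\,T\log n$. □

**The OneMax function class.** Optimizing an unknown function $\mathrm{eq}(z,\cdot)$ on $\{0,1\}^n$ is the black-box problem OneMax [DJW06]. For fixed $\varepsilon>0$, Lemma 4 shows that a deterministic algorithm finds only an $o(1)$ fraction of the secrets within $(2-\varepsilon)n/\log n$ queries. By averaging, randomized algorithms need $(2-o(1))n/\log n$ queries in expectation. With Theorem 3(i), the black-box complexity of OneMax with memory one is therefore $(2+o(1))n/\log n$.

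## 3 The Mastermind Game with Unlimited Memory

We need two strategies for blocks of positions. Both use Lindström's method of alternating sums. For a function $y$ on the subsets of $[m]$ and a set $u\subseteq[m]$, let
$$\phi_u(y)=\sum_{t\subseteq u}(-1)^{|t|}y(t).$$
Pairing subsets that differ in one element of $u\setminus u'$ shows that
$$\phi_u(y)=0\quad\text{if }y(t)\text{ depends only on }t\cap u'\text{ and }u\not\subseteq u'.\tag{1}$$

The first strategy is the construction of [JP19], with the dependence on the number of colors made explicit.

**Lemma 6.** *Let $d\ge2$, and let each of $s$ positions have a list of colors. Assume that either*

- *(a) every list has $d$ colors and contains the secret entry, or*
- *(b) $d$ is odd and every list has $d-1$ colors.*

*If $s\le2^m(m/2-2\log d)/\log d$, then there are $2^m$ fixed guesses, using only list colors, whose black-peg answers reveal which secret entries are on their lists and what these entries are. This remains true if one unknown integer is added to all answers. In particular, $O(d^8+s\log d/\log s)$ guesses suffice for $s\ge2$.*

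*Proof.* At each position, label the list colors with the $d$ numbers $-(d-1),-(d-3),\dots,d-1$. In case (b), the label $0$ goes to all colors outside the list instead. Write $f(c)$ for the label of $c$. The labels sum to zero, and their absolute values sum to at most $d^2$.

To each $u\subseteq[m]$ we assign positions with weights $\omega=1,d,d^2,\dots$, as long as $\omega d^2\le2^{|u|}$. Thus $u$ has room for at least $(|u|-2\log d)/\log d$ positions. The average of $|u|$ is $m/2$, so all $s$ positions fit.

Consider a position $i$ assigned to $u$ with weight $\omega$. Give each list color $c$ to $\omega|f(c)|$ subsets of $u$, of even size if $f(c)>0$ and of odd size if $f(c)<0$. This uses equally many even and odd subsets. Give one fixed list color to all remaining subsets. In the guess indexed by $t\subseteq[m]$, position $i$ shows the color of $t\cap u$. It then contributes exactly $\omega f(z_i)$ to $\phi_u(y)$, where $y(t)$ is the answer to guess $t$.

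We decode the nonempty sets $u$ in order of decreasing size. By (1), neither the unknown integer nor a set $u'\not\supseteq u$ contributes to $\phi_u(y)$. The contributions of the sets $u'\supsetneq u$ are already known. What remains is $\sum\omega f(z_i)$ over the positions assigned to $u$. After a known affine transformation, its base-$d$ digits give their labels.

For the last claim, take the least $m$ with $2^m\ge\max\{d^8,\sqrt s,8s\log d/\log s\}$. Then $m/2-2\log d\ge m/4\ge(\log s)/8$. □

The second strategy is for the game $G(s,d)$. Its secret lies in $([d]\cup\{*\})^s$. A query gives each position a color from $[d]$ or leaves it blank, and the answer is the number of correct colors. The entry $*$ is never matched.

We follow the scheme of [MS24, Mar22], which builds on [CM66]: blocks are halved repeatedly, and some blocks are halved while others are being solved. Using the sums $\phi_u$ in this scheme gives the constant $2$.

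**Lemma 7.** *For every $\varepsilon>0$ there is a $C$ such that, for all $s\ge C$ and $d\ge1$, the secret of $G(s,d)$ can be identified deterministically with at most $(2\log d/\log s+\varepsilon)s+Cd$ queries.*

*Proof.* A *block* is a dyadic interval $I$. It is *prepared* if we know the number $n_c(I)$ of occurrences of every color $c\in[d]$ in it.

If $I$ is prepared, $|I|\ge2$, and $n_c(I)\ge1$, the *coin* $(I,c)$ is the number of occurrences of $c$ in the left half of $I$. Its *size* is $\lceil\log(n_c(I)+1)\rceil\le n_c(I)$. So the coins of $I$ have total size at most $|I|$, and learning them prepares both halves.

A *signed query* is a sum of coins of pairwise disjoint prepared blocks, each taken with sign $+$ or $-$. It costs one query: for sign $+$ we put $c$ on the left half, and for sign $-$ we put $c$ on the right half and subtract $n_c(I)$ from the answer.

Let $\tau(\nu,\lambda)$ be the worst-case number of signed queries per position needed to solve $2^\nu$ prepared blocks of length $2^\lambda$. Clearly $\tau(\nu,0)=0$.

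**A recurrence.** For integers $1\le a\le\lambda$, $\mu\ge1$, $m>2\mu$, and $\nu\ge m+2\mu$, we claim that
$$\tau(\nu,\lambda)\le\max\Big\{\tau(\nu+a-m-\mu,\lambda-a),\ \frac{2a}{m-2\mu}\Big\}+a(m+2)2^{-\mu}.\tag{2}$$

Split the blocks into $2^\mu$ groups of $s_0=2^{\nu+\lambda-\mu}$ positions each. To *refine* a group means to prepare all its sub-blocks of length $2^{\lambda-a}$. This involves coins of total size at most $as_0$. We refine the first group by asking for its coins one at a time. Then we solve each group while refining the next one, if there is a next one.

Split the group to be solved into $2^m$ equal parts, indexed by the sets $p\subseteq[m]$. Each part can be solved with at most $\tau's_02^{-m}$ signed queries, where $\tau'$ is the first term of the maximum in (2). A *round* consists of $2^m$ signed queries, indexed by the sets $t\subseteq[m]$. It answers one signed query $f_p$ for every part, with $f_p=0$ for finished parts. It also reveals coins from different length-$2^\lambda$ blocks of the next group, as follows.

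To each $u\subseteq[m]$ we assign coins whose sizes $\sigma_1,\sigma_2,\dots$ sum to at most $|u|$. The $i$-th of them has weight $\omega=2^{\sigma_1+\dots+\sigma_{i-1}}\le2^{|u|-1}$. We choose $\omega$ even subsets of $u$ and include this coin in query $t$ exactly if $t\cap u$ is one of them. Query $t$ asks for
$$y(t)=\sum_p(-1)^{|p\cap t|}f_p+(\text{sum of the included coins}).$$

Applied to $t\mapsto(-1)^{|p\cap t|}$, the functional $\phi_u$ gives $0$ or $2^{|u|}$. We treat the sets $u$ in order of decreasing size and subtract the coins already found. By (1), the residue of $\phi_u(y)$ modulo $2^{|u|}$ is then the weighted sum of the coins assigned to $u$. This sum lies in $[0,2^{|u|})$, and its binary digits give these coins. Once all coins are known, we recover the $f_p$ by inverting the Hadamard matrix $((-1)^{|p\cap t|})$.

Coins of size above $\mu$ are asked for individually as soon as they arise. A group has at most $as_02^{-\mu}$ of them. While at least $m2^m$ of its length-$2^\lambda$ blocks are not fully refined, we can fill every $u$ with coins of total size more than $|u|-\mu$. A round then reveals coins of total size at least $2^m(m/2-\mu)$. When fewer blocks remain, we finish them coin by coin, using at most $m2^m\cdot a2^\lambda\le ams_02^{-\mu}$ queries.

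The rounds thus cost at most $s_0\max\{\tau',2a/(m-2\mu)\}$ queries per group. Adding the individual queries and the refinement of the first group proves (2).

**Solving the recurrence.** Fix $0<\xi<1$. We show that there is a $\nu_0=\nu_0(\xi)$ with
$$\tau(\nu,\lambda)\le\frac{2\lambda}{\lambda+\nu}+3\xi\qquad\text{for all }\nu\ge\nu_0\text{ and }\lambda\ge0.\tag{3}$$
Put $M=\lambda+\nu$ and $\rho=\lambda/M+\xi$. Starting from $(\nu_1,\lambda_1)=(\nu,\lambda)$, we apply (2) until $\lambda_j=0$. In step $j$ we use
$$\mu_j=\mu_0+j,\qquad m_j=\mu_j^2,\qquad a_j=\min\{\lambda_j,\lceil\rho(m_j+\mu_j)\rceil\}.$$
For a large enough $\mu_0=\mu_0(\xi)$, we have $2a_j/(m_j-2\mu_j)\le2\rho+\xi/2$ for all $j$, and the additive terms of (2) sum to at most $\xi/2$. This gives (3), provided that $\nu_j\ge m_j+2\mu_j$ in every step.

To check this, let $\beta_j=\sum_{i<j}(m_i+\mu_i)$. While $\lambda_j>0$, we have $\rho\beta_j\le\sum_{i<j}a_i<\lambda$, and hence $\beta_j<M$. Therefore
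$$\nu_j\ge\nu-(1-\rho)\beta_j=\Big(1-\frac{\beta_j}M\Big)\nu+\frac{\beta_j}M\cdot\xi M\ge\xi\max\{\nu,\beta_j\}.$$
Since $\beta_j$ grows cubically in $j$, we have $\xi\beta_j\ge m_j+2\mu_j$ for all but boundedly many $j$. For the remaining $j$, we have $\xi\nu\ge m_j+2\mu_j$ if $\nu_0$ is large enough.

**Conclusion.** Assume first that $s\ge C'd$ for a large integer $C'=C'(\xi)$. Choose $\lambda$ and $\nu$ with $d/\xi\le2^\lambda<2d/\xi$ and $\xi s/2<2^{\nu+\lambda}\le\xi s$. Then $\nu\ge\nu_0$.

Pad the secret with entries $*$ to a multiple of $2^{\nu+\lambda}$, which increases its length by a factor of at most $1+\xi$. Prepare each block of length $2^\lambda$ with $d$ queries, which costs at most $\xi$ per position. Then apply (3) to $2^\nu$ blocks at a time. As $\lambda/(\lambda+\nu)\le\log d/\log s+\xi$ for large $s$, the total is at most $(2\log d/\log s+O(\xi))s$.

If $s<C'd$, we first pad the secret to length $C'd$ and get the bound $O(C'd)$. Choosing $\xi$ small proves the lemma. □

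For the white pegs we use one result without proof.

**Theorem 8** (from [Mar22, Theorem 1.3]). *Let $2\le s\le K$. An unknown set of at most $s$ out of $K$ items can be identified deterministically with $O(s\log(1+K/s)/\log s+K/s)$ adaptive queries. Each query names at most $s$ items and returns how many of them belong to the set.*

## 4 Memory of Size One: Proof of Theorems 1–3

Paul's strategy consists of an opening, a middle game, and an endgame. We first construct the opening and the endgame, and reduce the middle game to a counting condition. We then verify this condition for few colors and for many colors.

### 4.1 The Opening and the Endgame

The linear independence argument in the next lemma is that of [BCS18].

**Lemma 9.** *Suppose that each of $h$ positions has a known set of at most $\kappa$ candidate colors. Let Paul always guess the lexicographically first candidate string that is consistent with all black-peg answers so far. Then he wins within $h\kappa+1$ guesses. Given the candidate sets, each guess determines all earlier guesses and answers. In particular, $B_1(n,k)\le nk+1$.*

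*Proof.* The current guess $y$ and the secret $z$ have the same inner product with every earlier guess. If $y$ is in the span of the earlier guesses, then $\langle z,y\rangle=\langle y,y\rangle=h$, and so $y=z$. Hence at most $h\kappa$ guesses fail. Since $y$ is consistent with all earlier answers, playing the strategy against the secret $y$ reproduces the history. □

Fix integers $h\ge2$ and $q$ with $20h<n$ and $1\le q<k$. Fix also a partition of the colors into *classes* of size at most $\kappa$. For $r\in\{0,1,2\}$, let $P_r=\{6hr+1,\dots,6h(r+1)\}$. Put $\bar z_i=z_i$ if $z_i\in[q]$, and $\bar z_i=0$ otherwise.

A *middle game* is a deterministic procedure with a finite set $V$ of states. It starts in a state determined by some $r$ and by $(\bar z_i)_{i\in P_r}$, and it must work for each $r$. It ends when it knows $z_1,\dots,z_{n-h}$ and the classes of the last $h$ entries.

In state $v$, the procedure may make any guess from a nonempty set $Q_v$ of *admissible* guesses. The next state must be computable from $v$, the guess, and the answer. It must not depend on which admissible guess was made.

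**Lemma 10.** *Suppose that a middle game makes at most $T$ guesses and satisfies the following conditions.*

- *(M1) Every admissible guess has a nonzero entry outside $[18h]$ and, when played, receives at most $n-2h-2$ black pegs.*
- *(M2) For every $x\in\mathcal C^n$, we have $\sum_{v:\,x\in Q_v}1/|Q_v|\le1$.*

*Then Paul has a deterministic size-one memory strategy that wins within $T+6hq+h\kappa+3$ guesses. It uses white pegs only if the middle game does.*

*Proof.* **Opening.** Paul guesses $0\dots0$, receives $a_0$ black pegs, and sets $r=a_0\bmod3$. He treats the positions $i\in P_r$ from left to right, and tries $c=1,\dots,q$ at each of them. The guess shows $\bar z_j$ at the earlier positions $j\in P_r$, color $c$ at position $i$, and $0$ elsewhere. Its answer is
$$a_0+|\{j\in P_r\mid j<i,\ \bar z_j\ne0\}|+\Delta,$$
where $\Delta=1$ if $z_i=c$, $\Delta=-1$ if $z_i=0$, and $\Delta=0$ otherwise.

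If $\Delta=1$, then $\bar z_i=c$. If $\Delta=-1$, or if $\Delta=0$ and $c=q$, then $\bar z_i=0$. In these cases Paul moves to the next position, and otherwise he tries $c+1$.

The last nonzero entry of the guess reveals $r$, $i$, and $c$, and the earlier entries reveal the $\bar z_j$. The answer modulo $3$ then reveals $\Delta$. So the stored pair suffices to continue. The opening takes at most $6hq+1$ guesses.

**Middle game.** By (M2), every $V'\subseteq V$ satisfies
$$|V'|=\sum_x\ \sum_{v\in V':\,x\in Q_v}\frac1{|Q_v|}\le\Big|\bigcup_{v\in V'}Q_v\Big|.$$
By Hall's theorem, there are pairwise different guesses $x_v\in Q_v$. Paul plays $x_v$ in state $v$, so the stored guess reveals the state.

**Endgame.** Paul runs Lemma 9 on the last $h$ positions, with their classes as candidate sets. For a guess $y$ of that strategy, he plays $x=(z_1,\dots,z_{n-h},y)$. This string reveals the solved prefix, the classes, and the history of the endgame. It receives at least $n-h$ black pegs.

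There is one exception. If $x$ vanishes outside $[18h]$, Paul replaces the zeros in positions $18h+1,\dots,19h+1$ by ones. This lowers the answer by exactly $h+1$, into the range from $n-2h-1$ to $n-h-1$. So he can recognize the change and undo it. If the answer is $n-h-1$, he next plays $x$ itself and wins. The endgame takes at most $h\kappa+2$ guesses.

Finally, Paul can tell the three parts apart. A stored guess belongs to the opening exactly if it vanishes outside $[18h]$. Any other stored guess belongs to the middle game exactly if it received at most $n-2h-2$ black pegs. □

From now on, fix $0<\gamma\le1/100$ and let $n$ be large in terms of $\gamma$. Constants in $O(\cdot)$ are absolute, while those in $O_\gamma(\cdot)$ may depend on $\gamma$. All $o(\cdot)$ terms are uniform in $k$.

### 4.2 The Case of $k\le n^\gamma$ Colors

Let $q=k-1$, and let all colors form one class. Put
$$m=\lfloor(1-3\gamma)\log n\rfloor,\qquad s=\Big\lfloor\frac{2^m(m/2-2\log k)}{\log k}\Big\rfloor,\qquad h=2s.$$
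Then $2^m\le s\le n^{1-3\gamma}\log n$ and $2^m/s\le(2+O(\gamma))\log k/\log n$.

The opening solves $P_r$. Paul splits $[n-h]\setminus P_r$ into blocks of $s$ positions (here and below, the last block may be shorter). He solves them one after another by Lemma 6(a). A guess is admissible if it has the following form.

- The current block shows the guess prescribed by Lemma 6, and all later blocks show $0$.
- The last $h$ positions show the first $h-1$ entries of $z_{|P_r}$, followed by a $1$.
- The $\ell$ solved positions show arbitrary colors, but at least $3h$ of the $6h$ entries in $P_r$ are wrong.

Then (M1) holds, and $|Q_v|\ge k^\ell/2$.

Paul subtracts the known contribution of the solved positions from each answer. The result is the number of matches in the current block plus an unknown constant between $0$ and $n$, which Lemma 6 allows. His state consists of $r$, the block number, the solved entries, and the list of these reduced answers for the current block.

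For given $r$ and block, there are at most $2^m(n+1)k^s$ such lists. A guess $x$ fixes $h-1$ solved entries of every state for which it is admissible. Hence the sum in (M2) is at most
$$3n\cdot k^{\ell-h+1}\cdot2^m(n+1)k^s\cdot2k^{-\ell}\le12n^3k^{1-s}\le1.$$
Since $sk=o(n/\log n)$, Lemma 10 gives
$$B_1(n,k)\le(n/s+1)2^m+O(sk)\le(2+O(\gamma))\Lambda.\tag{4}$$

### 4.3 The Case of $k>n^\gamma$ Colors

Let $q=\kappa=\lfloor k^\gamma\rfloor$ and $h=\lceil\sqrt n\rceil$, and split the colors into at most $2k/q$ classes of size at most $q$. Note that $q\to\infty$, that $q\ge k^{\gamma/2}$, and that $\Lambda\ge\gamma n$.

The middle game has three phases. Phase 1 finds $q$ wrong colors for every position. Phase 2 finds the class of every entry, and Phase 3 solves the first $n-h$ positions. For each phase we show that $\sum_v1/|Q_v|=o(1)$, where the sum is over all states of that phase. This implies (M2).

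**Phase 1: Finding wrong colors.** The *wrong set* of position $i$ is $[q]$ if $z_i\notin[q]$, and $\{q+1,\dots,2q\}$ otherwise. It is described by one bit. The opening provides these bits on $P_r$.

Paul splits the other positions into blocks of size $h$. To each block he applies Lemma 6(b) with the list $[2q]$, and he keeps only the bits. This takes $T_1=O(q^8+h\log q/\log h)$ guesses per block. The $\ell\ge6h$ positions whose bits are known may show any color from their wrong sets, and later blocks show color $1$. Thus (M1) holds and $|Q_v|=q^\ell$.

A state consists of $r$, the block number, the $\ell$ bits, and the answers for the current block. There are at most $T_1(n+1)(2q+1)^h$ possible lists of answers. Therefore
$$\sum_v1/|Q_v|\le3n(n+1)T_1\,(2q+1)^h(2/q)^{6h}=o(1).$$

**Phase 2: Finding the classes.** Let $s=\lfloor\delta n\rfloor$, where $\delta=\delta(\gamma)\le\gamma$ is fixed below. A state records which positions are *classified*, their classes, and the bits of the other positions. It also contains a *scratchpad* of $O(s\log k)$ bits.

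Paul prescribes colors on some unclassified positions and leaves all other positions *blank*. A blank unclassified position may show any color from its wrong set. A classified position may show any of the at least $k/2$ nonzero colors outside its class. Blank positions earn no black pegs. Every guess will have at least $\gamma n/2$ of them, which gives (M1).

Suppose that $\ell$ positions are classified and $\ell'$ further positions are blank. Then $|Q_v|\ge(k/2)^\ell q^{\ell'}$, whereas there are at most $(2k/q)^\ell$ possibilities for the classes. The set of classified positions and the bits have at most $4^n$ possibilities. Since $\ell+\ell'\ge\gamma n/2$,
$$\sum_v1/|Q_v|\le16^n\,q^{-\gamma n/2}\,k^{O(s)}.\tag{5}$$
We choose $\delta$ to be a small enough multiple of $\gamma^2$, so that (5) is $o(1)$.

The scratchpad can hold a constant number of counters, a list of $s$ colors, and $O_\gamma(n)$ further bits. It can also hold the current node of a decision tree from Lemma 7 or Theorem 8. Indeed, such a node is specified by its depth and by one secret that reaches it.

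We use the following subroutine. Suppose that the scratchpad determines, for each position, a list of at most $d\le k$ colors. To *resolve* these lists, Paul goes through blocks of $s$ positions and plays $G(s,d)$ on each, leaving all other positions blank. Classified positions, and entries that are not on their lists, count as $*$. After each block he records the classes of the entries found and forgets their exact values. By Lemma 7 with $\varepsilon=\gamma^2$, resolving costs at most
$$(n+s)\Big(\frac{2\log k}{\log s}+\gamma^2\Big)+O_\gamma(d)\le(2+O(\gamma))\Lambda+O_\gamma(d)\tag{6}$$
guesses.

There is one version of Phase 2 for each bound in Theorem 3. Versions (ii) and (iii) assume $k\ge4n$. They use $N=\lceil n/\theta\rceil$ for a small constant $\theta=\theta(\gamma)\le1/8$. The constants in (6) do not depend on $\theta$.

*Version (i).* Paul resolves with all $k$ colors on every list. This costs $(2+O(\gamma))\Lambda+O_\gamma(k)$ guesses.

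*Version (ii).* Let $L=\lceil1/\gamma\rceil$. Split the positions evenly into groups $G_0,\dots,G_L$, and the colors evenly into ranges $K_1,\dots,K_L$. For $0\le j\le L$ and $1\le t\le\lceil k/L\rceil$, *row* $(j,t)$ is the following guess. It leaves $G_j$ blank. For each $i\in[L]$, it shows the $t$-th color of $K_i$ on $G_{(j+i)\bmod(L+1)}$, or blanks if there is no such color.

There are at most $(1+2\gamma)k$ rows, and each has at least $\gamma n/2$ blanks. Every pair of a position and a color occurs in exactly one row.

Paul cuts the sequence of rows evenly into $N$ segments and asks all rows. Using one bit per segment, he marks the segments that earn a black peg. At most $n$ segments are marked, so they contain at most $2\theta k+n$ rows. Every secret entry occurs in one of these rows, and Paul resolves the lists they define. For small enough $\theta$, the total cost is $(1+3\gamma)k+O_\gamma(\Lambda)$.

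*Version (iii).* Call a color *absent* if it does not occur in $z$. Suppose that Paul knows a set $A$ of absent nonzero colors. To *weigh* a set $S$ of at most $(1-\gamma)n$ colors, he places each of them once in the first $|S|$ positions. The other positions may show arbitrary colors from $A$. The total number of pegs is then the number of colors in $S$ that occur in $z$. Weighings satisfy (M1), and we check (5) for them as they arise. Paul proceeds in three steps.

1. He takes $2n$ disjoint sets of $\lceil q/n\rceil$ nonzero colors each, which is possible since $k\ge4n$. He tests each of these colors with two guesses, each showing it on one half of the positions and blanks on the other. One bit per set records whether all its colors are absent. This holds for at least $n$ sets, so he obtains a set $A$ with $|A|\ge q$ after $O(n+q)$ guesses.

2. He cuts the colors evenly into $N$ segments and weighs each segment in portions of at most $\lfloor(1-\gamma)n\rfloor$ colors. He marks the segments that contain a color of $z$. This takes at most $(1+2\gamma)k/n+N$ weighings. No position is classified yet and $|Q_v|\ge q^{\gamma n}$, so (5) holds. The union $U$ of the marked segments has at most $\theta k+n$ colors. He replaces $A$ by $\mathcal C\setminus(U\cup\{0\})$, which has at least $k/2$ colors.

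3. He weighs $U$ in portions of at most $s$ colors. He greedily joins consecutive portions into *batches* containing at most $s$ colors of $z$. Two consecutive batches together contain more than $s$ such colors, so there are at most $2n/s+1$ batches. Whenever a batch is complete, he finds its occurring colors by Theorem 8 and resolves with these colors on every list.

In the third step, every weighing involves at most $s$ colors, so $|Q_v|\ge(k/2)^{n-s}$. There are at most $4^n(2k/q)^nk^{O(s)}$ states, and hence (5) holds again. This step costs $O_\gamma(\Lambda+|U|/n)$ guesses, with a constant independent of $\theta$. For small enough $\theta$, version (iii) therefore costs $(1+3\gamma)k/n+O_\gamma(\Lambda)+O(q)$ in total.

**Phase 3: Solving the prefix.** Paul splits $[n-h]$ into blocks of size $s'=\lfloor\gamma h/4\rfloor$ and solves them from left to right by Lemma 6(a). Each list consists of $q$ colors and includes the class of its position. A block takes $T_3=O(q^8+s'\log q/\log s')$ guesses.

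The $\ell$ solved positions may show any color, except that those in $[6h]$ must be wrong. The $\ell'\ge h$ unsolved positions outside the current block may show any nonzero color outside their class. At least $6h-s'$ entries are wrong and the last entry is nonzero, so (M1) holds. Moreover, $|Q_v|\ge2^{-6h}k^\ell(k/2)^{\ell'}$.

A state consists of the block number, the solved entries, the other classes, and the answers for the current block, each reduced by the contribution of the solved positions. For each block there are at most $k^\ell(2k/q)^{\ell'}k^{s'}T_3$ states. Since $k^{s'}\le(2q)^{h/4}$,
$$\sum_v1/|Q_v|\le nT_3\,2^{6h}(4/q)^h(2q)^{h/4}=o(1).$$

**The total cost.** Lemma 10 now applies. The opening, Phases 1 and 3, the endgame, and the term $O(q)$ in version (iii) together cost
$$O(\gamma\Lambda)+O_\gamma(\sqrt n\,k^{8\gamma})$$
guesses. The second term is $o(n+k/n)$, because $\sqrt n\,k^{8\gamma}$ is at most $n^{3/4}$ for $k\le n^3$ and at most $k^{1/4}$ for $k>n^3$. Adding the cost of Phase 2 gives
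$$B_1\le(2+O(\gamma))\Lambda+O_\gamma(k),\tag{7}$$
and, for $k\ge4n$,
$$B_1\le(1+O(\gamma))k+O_\gamma(\Lambda),\qquad W_1\le(1+O(\gamma))k/n+O_\gamma(\Lambda).\tag{8}$$

### 4.4 Proof of the Theorems

Distinguishing the cases $k\le\sqrt n$ and $k>\sqrt n$ shows that
$$k/\Lambda\le\max\{2k/n,\ (\log n)/\sqrt n\}.\tag{9}$$

*Proof of Theorem 3.* Choose $\gamma$ small in terms of $\varepsilon$. Bound (i) follows from (4) and (7). For $k\ge4n$, bounds (ii) and (iii) follow from (8). For $k<4n$, we have $k=O(\Lambda)$ by (9), so they follow from (i) and $W_1\le B_1$. □

*Proof of Theorem 1.* The lower bounds are in Proposition 5. For large $n$, the upper bounds are Theorem 3(ii) and (iii) with $\varepsilon=1$. For bounded $n$, Lemma 9 gives $W_1\le B_1\le nk+1=O(k/n)$. □

*Proof of Theorem 2.* If $k=o(n)$, then $k=o(\Lambda)$ by (9). If $k=\omega(n)$, then $\Lambda=o(k)$, and if $k=\omega(n^2)$, then $\Lambda=o(k/n)$. In each case, the corresponding bound of Theorem 3 matches Proposition 5 as $\varepsilon\to0$. □
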